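\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\SFJ}{\textsc{SFJ}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AV}[1]{\left\langle #1\right\rangle}
\newcommand{\IND}[1]{\mathbf{1}[#1]}

\title{The Scheduler Costs a Logarithmic Factor\\
in Competitive Analysis of Cooperative Collect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Competitive analysis of shared memory algorithms was developed around the
cooperative collect problem, in which each of $n$ asynchronous processes must
learn the values of $n$ single-writer registers. Its randomized complexity has
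been open since 1996, with an upper bound of $O(n\log^3 n)$ total steps and a
lower bound of $\Omega(n\log n)$. We close this gap with a very short algorithm
that takes $O(n\log n)$ steps. The scheduler may see the entire past, but not
the coin flips of the step it is about to schedule. It follows that the optimal
competitive ratio for repeated collect against this scheduler is
$\Theta(\log n)$. The analysis uses a potential defined by percolation on the
pointers that the processes publish.

We also give a deterministic algorithm that takes $O(n\log^3 n)$ steps and has
competitive ratio $O(\log^3 n)$, lowering the exponent of the logarithm from
seven to three. This answers Aspnes's question of whether a deterministic
algorithm can match the randomized Follow-the-Bodies algorithm.
\end{abstract}

\section{Introduction}

We want to know how much a distributed algorithm must pay for not knowing its
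schedule. Boyar, Ellen, and Larsen~\cite{BEL18} studied this for list accessing.
They found that, when the algorithm and the optimum can be scheduled
differently, the scheduler accounts for a factor quadratic in the number of
processes, and they asked about its effect on other problems. They also drew
attention to an open question about cooperative collect, where the algorithm and
the optimum face the same schedule. We answer that question and determine the
effect of the scheduler on randomized collect up to a constant factor.

\subsection{Competitive Analysis for Distributed Algorithms}

In competitive analysis~\cite{ST85}, the cost of an online algorithm is compared
with that of an optimal algorithm, \OPT, which is chosen after the input is
known. In the \emph{competitive latency} model of Ajtai, Aspnes, Dwork, and
Waarts~\cite{AADW94}, the input is the schedule, and \OPT\ is itself a
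distributed algorithm that pays for its communication. The ratio therefore
isolates the cost of uncertainty about timing. See~\cite{A98,AW05} for this and
related models.

For sequential online problems, a randomized algorithm that is competitive
against an adaptive offline adversary yields a deterministic algorithm with the
same ratio~\cite{BBKTW94}. This implication fails for distributed
algorithms~\cite{BEL18}, so deterministic bounds need their own proofs.

\subsection{The Benchmark Problem: Cooperative Collect}

A \emph{collect} returns the values of $n$ registers, one per process. It is a
basic step in algorithms for snapshots, consensus, and timestamps. If every
process reads every register, the total number of steps, called the
\emph{work}, is $n^2$. Processes can do better by writing down what they have
learned. The difficulty is that the scheduler can stall a process just before it
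writes something useful.

The problem was formulated by Saks, Shavit, and Woll~\cite{SSW91}, and a lower
bound of $\Omega(n\log n)$ on the work is standard. Ajtai et al.~\cite{AADW94}
gave a deterministic algorithm with work $O(n^{3/2}\log n)$. Aspnes and
Hurwood~\cite{AH98} gave the randomized Follow-the-Bodies algorithm, which has
work $O(n\log^3 n)$ and is $O(\log^3 n)$-competitive when collects are repeated.
Aspnes~\cite{A98} asked whether a deterministic algorithm can perform as well;
this is the question recalled in~\cite[Section~2]{BEL18}. Chlebus, Kowalski, and
Shvartsman~\cite{CKS04} came closest, with work $O(n\log^7 n)$ and ratio
$O(\log^7 n)$. To our knowledge, neither of these bounds has since been improved.

\subsection{Adversarial Models}

Our deterministic bounds hold for every schedule. Our randomized bounds hold
against the \emph{weak adaptive adversary}~\cite{GHW11}. It sees the whole
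execution so far, including all registers, local states, and earlier coin flips,
and then selects a process. That process flips coins and takes its step without
interruption. In the competitive setting, \OPT\ is chosen after the schedule is
complete, so this is an adaptive offline adversary.

In our algorithm, a coin flip affects only the value being written. Thus, the
adversary always knows the type and the target of each pending operation. All we
need is that it cannot see a random value before scheduling the write of that
value. This covers the content-oblivious adversary used in~\cite{AH98}. It does
not cover the strong adversary, which can stall a process between a coin flip and
the following write.

\subsection{Results}

Our main result is an optimal randomized algorithm.

\begin{theorem}\label{thm:rand}
There is a randomized collect algorithm whose work against a weak adaptive
adversary is $O(n\log n)$, both in expectation and with high probability.
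\end{theorem}

The idea of profiting from the trail left by stalled processes is due to Aspnes
and Hurwood~\cite{AH98}. In our algorithm, that trail is a single pointer per
process, updated by one random choice among three rules. The algorithm and its
analysis appear in Section~\ref{sec:rand}.

\begin{theorem}\label{thm:det}
There is a deterministic collect algorithm with work $O(n\log^3 n)$.
\end{theorem}

This is proved in Section~\ref{sec:det}. As in~\cite{CKS04}, information is
spread along graphs with expansion properties. We obtain the required tables by
the probabilistic method. In Section~\ref{sec:comp}, we turn both theorems into
competitive ratios.

\begin{theorem}\label{thm:comp}
The optimal randomized competitive ratio for repeated collect is
$\Theta(\log n)$, against either an oblivious or a weak adaptive adversary.
There is a deterministic $O(\log^3 n)$-competitive algorithm.
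\end{theorem}

Table~\ref{tab} compares the new bounds with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{Work} & \multicolumn{2}{c}{Competitive ratio}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
& Earlier & New & Earlier & New\\
\midrule
Randomized & $O(n\log^3 n)$ \cite{AH98} & $\Theta(n\log n)$
 & $O(\log^3 n)$ \cite{AH98} & $\Theta(\log n)$\\[1ex]
Deterministic & $O(n\log^7 n)$ \cite{CKS04} & $O(n\log^3 n)$
 & $O(\log^7 n)$ \cite{CKS04} & $O(\log^3 n)$\\
\bottomrule
\end{tabular}
\caption{Bounds for cooperative collect.}
\label{tab}
\end{table}

\section{The Model and Problem}

There are $n\geq 2$ processes, $p_1,\ldots,p_n$, and we let
$[n]=\{1,\ldots,n\}$. Register $R_i$ consists of an input $v_i$ and a work area
that only $p_i$ can write. A \emph{step} is an atomic read of one whole register
or a write to the process's own work area. As in the earlier work, a register is
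large enough to hold all $n$ inputs, and local computation is free.

In the \emph{one-shot} problem, the processes initially know no inputs, and each
halts when it knows all of them. The adversary may stop scheduling any process at
any time, and the work bounds apply regardless. The \emph{repeated} problem is
defined in Section~\ref{sec:comp}.

We use two standard Chernoff bounds. If $X$ is a sum of independent indicator
variables with mean $\mu$, and $k>0$, then
\begin{equation}\label{eq:chernoff}
\Pr[X\leq \mu/8]\leq e^{-3\mu/8}
\qquad\text{and}\qquad
\Pr[X\geq k]\leq (e\mu/k)^k .
\end{equation}

\section{\SFJ: An Optimal Randomized Algorithm}\label{sec:rand}

In Stay-Follow-Jump (\SFJ), shown as Algorithm~\ref{alg}, a process alternates
reads and writes. Each write publishes the set $K$ of inputs that the process
knows and a \emph{pointer} $P$ to the register it will read next. The work area of
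$R_i$ is initially $(\emptyset,i)$.

\begin{algorithm}[ht]
\caption{\SFJ\ for process $p_i$. Lines 6 and 7 form one step.}
\label{alg}
\begin{algorithmic}[1]
\State $K\gets\emptyset$; \ $P\gets i$
\Loop
 \State read $R_P$, obtaining its input $v$ and its work area $(K',Q)$
 \State $K\gets K\cup K'\cup\{(P,v)\}$
 \State \textbf{if} $K$ contains all $n$ inputs \textbf{then return} $K$
 \State with probability $1/3$ each: \emph{stay} (keep $P$), \emph{follow}
   ($P\gets Q$), or \emph{jump} ($P\gets$ uniform in $[n]$)
 \State write $(K,P)$ to $R_i$
\EndLoop
\end{algorithmic}
\end{algorithm}

An \emph{event} is a write or the initialization of a register. Fix an event
$\omega$. The register on which it occurs \emph{carries} $\omega$ from then on. A
process \emph{hears} $\omega$ by performing it or by reading a register that
carries it. When a process that has heard $\omega$ writes, its register also
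carries $\omega$ from then on. A write is \emph{ignorant} of $\omega$ if it occurs
after $\omega$ and the writer has not heard $\omega$. Every process begins by
reading its own register, so an ignorant write is never to a carrying register.

\subsection{Intuitive Proof Overview}

The main task is to show that only $O(n\log n)$ writes are ignorant of any one
event. If processes merely read random registers, the adversary could hide
$\omega$ by stalling every process that hears it. In \SFJ, such a process has
already published a pointer to a carrying register. Others can follow that
pointer, and stalling them creates further pointers. Thus, stalling builds trees
that lead to $\omega$.

The adversary can attack these trees in two ways. First, it can release a process
near a root, hoping that it jumps and disconnects a large subtree. We therefore
need a measure of progress that already accounts for such losses. We delete
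pointers at random and take the expected reciprocal of the number of registers
that still lead to $\omega$.

Second, the adversary can hold a process until the pointer it has read is out of
date. Following that pointer may then be worse than not moving. The option to
stay handles this case. In the potential, an up-to-date process compensates for
the risk of jumping by following, and an out-of-date process compensates by
staying. The chance that a jump lands in one of the trees is then a net gain.

\subsection{The Potential}

Fix $\omega$ and a configuration at or after $\omega$. We identify registers with
their indices and write $\pi(i)$ for the pointer in $R_i$. The \emph{view} of
register $y$ is a special symbol $\top$ if $y$ carries $\omega$, and $\pi(y)$
otherwise. We call $i$ \emph{stale} if the latest step of $p_i$ was a read,
necessarily of $\pi(i)$, and the current view of $\pi(i)$ differs from its view
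at the time of that read. Otherwise, $i$ is \emph{fresh}.

Form a directed graph on $[n]$ with one edge $i\to\pi(i)$ for each non-carrying
register $i$. Declare the edges \emph{open} independently, the edge leaving $i$
with probability
\[
q_i=\begin{cases}1/9&\text{if $i$ is fresh,}\\ 1/27&\text{if $i$ is stale.}\end{cases}
\]
This experiment exists only in the analysis. We write $\AV{\cdot}$ for its
expectation and reserve $\EE$ for the coins of the algorithm. Let $C$ be the set
of registers with an open path, possibly of length zero, to a carrying register.
The potential of the configuration is
\[
\Phi=\AV{1/|C|},\qquad\text{so that}\qquad 1/n\leq\Phi\leq 1 .
\]

To study a write to a non-carrying register $i$, delete the edge leaving $i$. In
the remaining graph, let $C_0$ be the set of registers with an open path to a
carrying register, and let $D$ be the set of those with an open path to $i$,
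including $i$ itself. These sets are disjoint, and $C_0$ does not depend on the
edges entering $i$. Define
\[
G=\frac1{|C_0|}-\frac1{|C_0|+|D|}
\qquad\text{and}\qquad
H(w)=\AV{G\cdot\IND{w\in C_0}}\quad\text{for } w\in[n].
\]
Thus, $H(w)$ is the decrease in potential provided by an open edge from $i$ to
$w$. Restoring the edge of $i$ gives
\begin{equation}\label{eq:phi}
\Phi=\AV{1/|C_0|}-q_i\,H(\pi(i)).
\end{equation}

The first lemma quantifies the gain from following a pointer.

\begin{lemma}\label{lem:follow}
If $y$ does not carry $\omega$, then $H(\pi(y))\geq 9H(y)$.
\end{lemma}

\begin{proof}
Since $H(i)=0$, we may assume that $y\neq i$. Condition on the states of all edges
except the one leaving $y$. If $\pi(y)\notin C_0$ when that edge is closed, then
$y\notin C_0$ in either state, and there is no contribution to $H(y)$.

Otherwise, $\pi(y)\in C_0$ in both states, and $y\in C_0$ exactly when the edge is
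open. Opening the edge enlarges $C_0$. It does not change $D$, because $\pi(y)$
has no open path to $i$. As $G$ is decreasing in $|C_0|$, its two values satisfy
$G_{\mathrm{open}}\leq G_{\mathrm{closed}}$. The conditional contribution to
$H(y)$ is $q_yG_{\mathrm{open}}\leq G_{\mathrm{open}}/9$, while the contribution
to $H(\pi(y))$ is at least $G_{\mathrm{open}}$.
\end{proof}

A write to $i$ can make the registers pointing to $i$ stale. The next lemma
limits the resulting loss.

\begin{lemma}\label{lem:thin}
Change the probabilities of the edges entering $i$ arbitrarily within
$\{1/9,1/27\}$, and let $H'$ be the resulting function. For every $w\in[n]$,
\[
H'(w)\geq \frac{H(w)}{3}
\qquad\text{and}\qquad
H'(w)\geq h(w):=\AV{\frac{\IND{w\in C_0}}{|C_0|(|C_0|+1)}} .
\]
Moreover, $\sum_{w\in[n]}h(w)\geq\Phi/2$.
\end{lemma}

\begin{proof}
Sample the original experiment, and then retain each open edge entering $i$
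independently with probability $1/3$. Each such edge is now open with probability
at most $1/27$. Opening more of them leaves $C_0$ unchanged and can only increase
$G$, so this thinned experiment gives a lower bound on $H'(w)$.

Condition on the original sample, and let $\tilde D\subseteq D$ be the set that
still reaches $i$ after thinning. Each member of $D$ survives with probability at
least $1/3$. The function $x\mapsto 1/|C_0|-1/(|C_0|+x)$ is concave and vanishes
at zero, so its value at $|\tilde D|$ is at least $G\,|\tilde D|/|D|$. The
conditional mean of this is at least $G/3$, which proves the first inequality.

The second inequality holds because $i$ always reaches itself. Finally,
\[
\sum_w h(w)=\AV{\frac1{|C_0|+1}}\geq\frac12\AV{\frac1{|C_0|}}\geq\frac\Phi2
\]
by~\eqref{eq:phi}.
\end{proof}

\subsection{The Upper Bound Proof}

\begin{lemma}\label{lem:drift}
Suppose the adversary schedules a step in a configuration with potential $\Phi$,
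and let $\Phi'$ be the potential after it. If the step is a write ignorant of
$\omega$, then
\[
\EE[\Phi']\leq\Bigl(1-\frac1{54n}\Bigr)\Phi .
\]
For every other step, $\Phi'\leq\Phi$.
\end{lemma}

\begin{proof}
A process is fresh just before and just after a read, and a read changes no view.
A write to a carrying register changes no view or edge. So these steps leave
$\Phi$ unchanged.

Consider a write by $p_i$ to a non-carrying register, and let $y=\pi(i)$ be its
pointer before the write. The previous step of $p_i$ was a read of $y$. The write
can affect only whether $i$ carries $\omega$, the edge leaving $i$, and the
probabilities of the edges entering $i$. In particular, the term $\AV{1/|C_0|}$
in~\eqref{eq:phi} can be kept as it is.

Suppose that $p_i$ has heard $\omega$. Its register does not yet carry $\omega$,
so it heard $\omega$ in its latest read, and $y$ is carrying. After the write, $i$
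is carrying too. This has the same effect on $C$ as an edge $i\to y$ that is
always open. By Lemma~\ref{lem:thin},
\[
\Phi'\leq\AV{1/|C_0|}-H(y)/3\leq\Phi .
\]

Now suppose that the write is ignorant. After it, $i$ is fresh. Thus, if the new
pointer is $w$, then $\Phi'=\AV{1/|C_0|}-H'(w)/9$, where $H'$ uses the edge
probabilities resulting from that choice. Let $H_{\mathrm{stay}}$,
$H_{\mathrm{follow}}$, and $H_{\mathrm{jump}}$ be the means of $H'(w)$ under the
three rules. They are nonnegative, and
\begin{equation}\label{eq:three}
\EE[\Phi']=\AV{1/|C_0|}
 -\frac1{27}\bigl(H_{\mathrm{stay}}+H_{\mathrm{follow}}+H_{\mathrm{jump}}\bigr).
\end{equation}

\emph{Case $i$ is stale.} Staying does not change the view of $i$, so it changes
no probability of an edge entering $i$. Hence,
$H_{\mathrm{stay}}/27=H(y)/27=q_iH(y)$.

\emph{Case $i$ is fresh.} The view of $y$ is the same as when $p_i$ read it, and
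it is not $\top$, since $p_i$ has not heard $\omega$. So $y$ is non-carrying, and
following sets the pointer to the current $\pi(y)$. By Lemmas~\ref{lem:thin}
and~\ref{lem:follow}, $H_{\mathrm{follow}}\geq H(\pi(y))/3\geq 3H(y)$. Hence,
$H_{\mathrm{follow}}/27\geq H(y)/9=q_iH(y)$.

In both cases, \eqref{eq:phi} and~\eqref{eq:three} give
$\EE[\Phi']\leq\Phi-H_{\mathrm{jump}}/27$. By Lemma~\ref{lem:thin},
$H_{\mathrm{jump}}\geq\frac1n\sum_w h(w)\geq\Phi/(2n)$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:rumor}
Let $U$ be a positive integer. Conditioned on any execution up to and including
$\omega$, the probability that at least $U$ writes are ignorant of $\omega$ is at
most $n\,e^{-U/(54n)}$.
\end{lemma}

\begin{proof}
Let $N$ count the ignorant writes so far. By Lemma~\ref{lem:drift},
$\Phi\cdot(1-\frac1{54n})^{-N}$ is a nonnegative supermartingale, and its initial
value is at most $1$. If $N$ reaches $U$, its value is at least
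$e^{U/(54n)}/n$. The maximal inequality for nonnegative supermartingales gives
the bound.
\end{proof}

Applying Lemma~\ref{lem:rumor} to each input is not enough, because different
steps might be ignorant of different inputs. We apply it to the early writes as
well and use the fact that majorities intersect.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Fix a positive integer $U$, and let $F$ consist of the first $2U$ writes. By
Lemma~\ref{lem:rumor}, except with probability
\begin{equation}\label{eq:tail}
n(n+2U)\,e^{-U/(54n)},
\end{equation}
each initialization and each write in $F$ has fewer than $U$ ignorant writes. We
show that there are then fewer than $4U$ writes in all. We may assume that
$|F|=2U$.

For each $x\in[n]$, more than $U$ writes in $F$ are made by processes that have
heard the initialization of $R_x$, so these writes contain $v_x$. A process that
has heard at least $U$ of the writes in $F$ has therefore heard one containing
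$v_x$, for every $x$. Such a process knows all inputs and does not write again.

Thus, each write after $F$ is ignorant of more than $U$ members of $F$. There are
fewer than $2U\cdot U$ pairs consisting of a member of $F$ and a write ignorant of
it. So fewer than $2U$ writes come after $F$.

Each process has at most one more read than it has writes. Hence, the work is less
than $8U+n$, except with probability~\eqref{eq:tail}. For $s\geq0$ and
$U=\lceil 54n(4\ln n+s)\rceil$, this probability is
$O((s+\log n)\,n^{-2}e^{-s})$. Taking $s=\Theta(\log n)$ gives the high
probability bound, and integrating over $s$ gives the expectation.
\end{proof}

\section{Deterministic Upper Bound}\label{sec:det}

\subsection{Intuitive Proof Overview}

The algorithm runs in stages. In each stage, a process either learns all inputs or
\emph{quits} and enters the next stage. Few processes quit, so those in later
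stages can afford more steps.

Within a stage, processes exchange information through a gossip procedure. In each
round, a process searches until it has found enough others that have reached that
round. If the set of processes contributing to its knowledge does not expand
during a round, then their searches must have been long, so together they have
read most registers. After one such gossip, every process that has not quit misses
few inputs. Further phases repeatedly shrink the number of missing inputs.

Let $L=\lceil\log_2 n\rceil$ and $c=200$. We assume that $n$ exceeds a sufficiently
large constant, since otherwise each process can read every register. A stage has
a parameter $t\in[1,n]$, and we will ensure that at most $n/t$ processes enter it.
Set
\[
\theta=tL,\qquad \lambda=\theta^{1/10},\qquad \tau=t^{9/10}L,\qquad
d=\lceil c\ln\theta\rceil,\qquad b=\lceil c\tau L^2\rceil ,
\]
and let $T$ be the least power of two that is at least $t\lambda^2L^2$. Then
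$T\leq\theta^3$ and $\tau\geq\theta^{9/10}$. The stage reduces the bound on the
number of processes by the factor $\lambda$. Each phase reduces the bound on the
number of missing inputs by the factor $\tau$.

\subsection{The Tables}

The following two lemmas provide tables shared by all processes. They depend only
on $n$ and the parameters, so they can be found by exhaustive local search.

\begin{lemma}\label{lem:seq}
There are sequences $S_1,\ldots,S_n$ over $[n]$, each of length
$M=\max\{b,T\}$, with the following properties. Here, $S_i[\ell]$ denotes the
first $\ell$ entries of $S_i$, and entries are counted with multiplicity.
\begin{enumerate}
\item[(a)] Let $s\leq T$ be a power of two and let $j=\lceil 8dn/s\rceil$. For all
$A,B\subseteq[n]$ of size $j$, there is an $i\in A$ such that $S_i[s]$ has at
least $d$ entries in $B$.
\item[(b)] Let $A\neq\emptyset$, let $|B|\leq2|A|$, and let $1\leq\ell_i\leq T$
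for $i\in A$. If each $S_i[\ell_i]$ has at least $d$ entries in $B$, then
$\sum_{i\in A}\ell_i>dn/20$.
\item[(c)] Let $b\leq\ell_i\leq M$ for $i\in A$. If
$\sum_{i\in A}\ell_i>dn/20$, then at most $n/(\tau L)$ elements of $[n]$ occur in
none of the $S_i[\ell_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all entries independently and uniformly. We show that each property fails
with probability $o(1)$, using $\theta\geq L$.

(a) Fix $s$, $A$, and $B$. The total number of entries in $B$ among the $j$
prefixes has mean $j^2s/n\geq8dj$. In a violation, it is less than $dj$, which has
probability at most $e^{-3dj}$ by~\eqref{eq:chernoff}. There are at most
$(en/j)^{2j}\leq(eT)^{2j}\leq\theta^{8j}$ pairs $(A,B)$, and $O(\log\theta)$ values
of $s$. The union bound is $o(1)$.

(b) Let $m=|A|$ and $x=n/m$. It suffices to consider $|B|=\min\{2m,n\}$, so there
are at most $(e^3x^3T)^m$ choices of $A$, $B$, and the lengths. Fix a choice with
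$\Sigma=\sum_i\ell_i\leq dn/20$. The total number of entries in $B$ has mean at
most $2m\Sigma/n$. By~\eqref{eq:chernoff}, it is at least $dm$ with probability at
most $\gamma^{dm}$, where $\gamma=2e\Sigma/(dn)$. We have $\gamma\leq1/2$, and
$\gamma\leq T/x$ because $\Sigma\leq mT$.

If $x\leq T^2$, the union bound for this $m$ is at most $(e^3T^72^{-d})^m$. If
$x>T^2$, then $\gamma\leq x^{-1/2}$, and it is at most $(e^3x^{4-d/2})^m$. Both are
at most $\theta^{-m}$, and the sum over $m\geq1$ is $o(1)$.

(c) Let $z=\lfloor n/(\tau L)\rfloor+1$, $m=|A|$, and $\Sigma=\sum_i\ell_i$. Fixed
prefixes avoid a fixed set of size $z$ with probability at most $e^{-z\Sigma/n}$.
Averaging the bounds $\Sigma>dn/20$ and $\Sigma\geq mb$ gives
\[
z\Sigma/n\geq zd/40+mcL/2 .
\]
There are at most $(en/z)^z\leq\theta^{3z}$ sets of size $z$, and at most
$(nM)^m\leq n^{5m}$ choices of $A$ and the lengths. The union bound is at most
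$\theta^{-2z}\sum_{m\geq1}n^{-95m}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:targets}
Let $\beta=c\tau L$. For every real $u\in[1,n]$, there are sets
$X_1,\ldots,X_n\subseteq[n]$ with the following properties.
\begin{enumerate}
\item[(a)] If $Y\subseteq[n]$ and $|Y|\leq u$, then fewer than $u/\tau$ indices $i$
satisfy $|Y\cap X_i|>\beta$.
\item[(b)] If $A\subseteq[n]$ and $|A|\geq u/\tau$, then $\bigcup_{i\in A}X_i$
omits fewer than $u/\tau$ elements of $[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\leq\beta$, take $X_i=[n]$. Otherwise, put each element in each set
independently with probability $\rho=\beta/(6u)$, and let $y=\lceil u/\tau\rceil$.

For fixed $Y$ and $i$, \eqref{eq:chernoff} gives
$\Pr[|Y\cap X_i|>\beta]\leq2^{-\beta}$. A violation of (a) involves $y$ indices, so
it has probability at most $(n+1)^un^y2^{-\beta y}\leq2^{(4-c)Lu}$.

A violation of (b) gives $y$ sets that all omit the same $y$ elements. Since
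$\rho y\geq cL/6$, this has probability at most
$n^{2y}e^{-\rho y^2}\leq n^{2y}e^{-cLy/6}$. The two probabilities sum to less than
one.
\end{proof}

\subsection{Gossip}

A process remembers all inputs it sees, whether directly or in a work area, and
includes them in each of its writes. A \emph{gossip} consists of rounds
$1,\ldots,L+1$. Each round of each gossip has its own \emph{mark}, and a mark is
never removed from a register.

In a round, $p_i$ first writes the mark of that round. It then reads the registers
listed in $S_i$, starting from the beginning. It completes the round when $d$ of
these reads have returned the mark. If this has not happened after $T$ reads, it
quits the stage.

\begin{lemma}\label{lem:cost}
A gossip has work $O(nL\log^2\theta)$, and $O(Ldn/T)$ processes quit during it.
\end{lemma}

\begin{proof}
Fix a round and a power of two $s\leq T$. Call a process \emph{slow} if it performs
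$s$ reads in this round without completing it. Let $j=\lceil8dn/s\rceil$. If at
least $j$ processes write the mark, let $B$ be the first $j$ to do so. Every
process other than the first $j-1$ begins its reads after all registers in $B$
have the mark. By Lemma~\ref{lem:seq}(a), fewer than $j$ of those processes are
slow. So, in all cases, at most $2(j-1)\leq16dn/s$ processes are slow.

Taking $s=T$ bounds the number that quit in the round. A process that performs
$\ell$ reads is slow for every power of two $s<\ell$, and $\ell$ is at most one
plus the sum of those powers. Thus, the round has at most $n+16dn\log_2T$ reads
and at most $n$ writes. Summing over the rounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:gossip}
Suppose $p_f$ completes a gossip. Then there are a round $r$ and a set $A$ of
processes that completed round $r$ such that $p_f$ knows every input that any
member of $A$ knew on completing that round. If $\ell_i$ is the number of reads by
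$p_i$ in round $r$, then $\sum_{i\in A}\ell_i>dn/20$. In particular,
$|A|\geq n/T$.
\end{lemma}

\begin{proof}
Let $A_{L+1}=\{f\}$. For $r=L+1,\ldots,1$, let $A_{r-1}$ consist of $A_r$ and the
owners of all registers in which members of $A_r$ found the mark during round $r$.
A process writes the mark of round $r$ after completing round $r-1$, together with
everything it knows. By downward induction, for each $r\geq1$, all members of
$A_r$ completed round $r$, and $p_f$ knows what they knew at that point.

Since $|A_0|\leq n\leq2^L$, there is an $r$ with $|A_{r-1}|\leq2|A_r|$. Apply
Lemma~\ref{lem:seq}(b) with $A=A_r$ and $B=A_{r-1}$. The last assertion follows
from $\ell_i\leq T$ and $d\geq20$.
\end{proof}

\subsection{The Algorithm and Its Analysis}

In a stage, process $p_i$ does the following, unless it quits along the way.
\begin{enumerate}
\item Read the registers in $S_i[b]$, and perform a gossip. Set $u=n/(\tau L)$.
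\item While $u\geq1$, perform this \emph{phase}, using the sets of
Lemma~\ref{lem:targets} for the current $u$:
\begin{enumerate}
\item Perform a gossip.
\item If more than $\beta$ inputs indexed by $X_i$ are still missing, quit.
Otherwise, read them.
\item Perform another gossip, and replace $u$ by $u/\tau$.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem:stage}
Suppose at most $n/t$ processes enter a stage with parameter $t$. Then every
process that completes the stage knows all inputs, and at most $n/(t\lambda)$
processes quit. The work of the stage is
\[
O\bigl(nL^2\log\theta+nL^3/t^{1/10}\bigr).
\]
\end{lemma}

\begin{proof}
In every phase, $u\leq n/(\tau L)$, so
\begin{equation}\label{eq:slack}
\frac{u/\tau}{n/T}\leq\frac{T}{\tau^2L}
\leq\frac{2\lambda^2}{t^{4/5}L}\leq2\theta^{-3/5}<1 .
\end{equation}

\emph{Correctness.} We show that a process misses at most $u$ inputs whenever it
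tests the loop condition. After Step~1, take $A$ and $\ell_i$ from
Lemma~\ref{lem:gossip}. The process knows the inputs indexed by
$S_i[\max\{b,\ell_i\}]$ for all $i\in A$, so Lemma~\ref{lem:seq}(c) gives the
claim.

After the gossip in Step~2(c), Lemma~\ref{lem:gossip} shows that the process has
the knowledge of at least $n/T$ processes that completed Step~2(b). Each such
$p_i$ knew all inputs indexed by $X_i$. By~\eqref{eq:slack} and
Lemma~\ref{lem:targets}(b), fewer than $u/\tau$ inputs are missing. This proves
the claim. When $u<1$, no input is missing.

\emph{Quitting.} There are $O(L/\log\theta)$ gossips, because
$\tau\geq\theta^{9/10}$ and $\log\theta=O(L)$. By Lemma~\ref{lem:cost}, the number
of processes that quit during them is $O(L^2n/T)=O(n/(t\lambda^2))$.

Now fix a phase. For each process $p_h$ that enters it, let $Y_h$ index the inputs
it misses on entry, so $|Y_h|\leq u$. Count the pairs $(h,i)$ with
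$|Y_h\cap X_i|>\beta$. By Lemma~\ref{lem:targets}(a), there are at most
$(n/t)(u/\tau)$ of them. If $p_i$ quits in Step~2(b), then, by
Lemma~\ref{lem:gossip}, its missing set is contained in $Y_h$ for at least $n/T$
values of $h$. So $i$ occurs in at least $n/T$ pairs. Hence, at most
\[
\frac nt\cdot\frac{u/\tau}{n/T}
\]
processes quit in Step~2(b) of this phase. As $u$ decreases by a factor of
$\tau\geq2$ per phase, \eqref{eq:slack} bounds the sum over all phases by
$4\theta^{-3/5}n/t$. Since $\lambda=\theta^{1/10}\geq L^{1/10}$, the two kinds of
quitting together involve at most $n/(t\lambda)$ processes for large $n$.

\emph{Work.} By Lemma~\ref{lem:cost}, the gossips cost $O(nL^2\log\theta)$ in
total. Outside them, each process performs at most $b+O(\beta L)=O(\tau L^2)$
reads. Multiplying by $n/t$ gives $O(nL^3/t^{1/10})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The first stage has parameter $1$, and a stage with parameter $t$ is followed by
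one with parameter $t\lambda$. By induction, the hypothesis of
Lemma~\ref{lem:stage} holds in every stage. When $t\lambda>n$, no process quits,
so no further stage is needed.

From one stage to the next, $\log\theta$ is multiplied by $11/10$, and
$\theta\leq nL$ throughout. So the sum of $\log\theta$ over all stages is $O(L)$.
Also, $t$ at least doubles, so the sum of $t^{-1/10}$ is $O(1)$. The total work is
therefore $O(nL^3)$.
\end{proof}

\section{Competitive Analysis of Repeated Collect}\label{sec:comp}

We use the following formulation of competitive latency~\cite{AADW94}. A
\emph{schedule} is a finite sequence of \emph{slots}, each naming a process. Some
slots are \emph{invocations}, at which the named process begins a collect. Each
slot belongs to the latest collect invoked by its process. Until that collect
returns, the process takes a step in each such slot, at cost one. Its remaining
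slots are free. Every collect is given at least $3n$ slots, which is more than
enough to read all registers, and it must return within the slots it is given.

Inputs may now change at any time. For each register, a collect must return a
\emph{fresh} value, meaning one that some process read from that register at or
after the invocation. We write $\ALG(\sigma)$ for the cost of \ALG\ on schedule
$\sigma$, and $\OPT(\sigma)$ for the least cost of any correct algorithm on
$\sigma$. An algorithm is \emph{$r$-competitive} if
$\EE[\ALG(\sigma)]\leq r\,\EE[\OPT(\sigma)]$ for every adversary generating
$\sigma$.

\subsection{Lower Bound}

The lower bound is a standard harmonic sum argument, included for completeness.

\begin{lemma}\label{lem:lower}
Every randomized algorithm has competitive ratio $\Omega(\log n)$, even against an
oblivious adversary.
\end{lemma}

\begin{proof}
First, each process receives one slot, which is an invocation. Then the processes
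receive $3n$ consecutive slots each, in a uniformly random order.

Knowing the order, \OPT\ has every process write a new timestamp in its first
slot. The first process in the order reads all timestamps, then reads all inputs,
and writes both. Every other process reads that register and finds its own
timestamp, which certifies freshness. (On a schedule where this check fails, it
reads all registers itself.) The cost is at most $4n$.

Now consider any online algorithm. After the $n$ invocations, no work area holds a
fresh value, and each process knows at most one. Thus, the $j$th process in the
order must either read $n-1$ registers or read a register of one of its $j-1$
predecessors. Condition on its identity, its coins, and the configuration after
the invocations. Until it reads a predecessor's register, it follows a fixed
sequence of reads, while its predecessors form a uniformly random set of $j-1$
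other processes. With probability at least $1/2$, the first
$\lfloor(n-1)/(2j)\rfloor$ reads miss them all. So its expected cost is at least
$(n-1)/(4j)$, and the sum over $j$ is $\Omega(n\log n)$.
\end{proof}

The construction can be repeated, so allowing an additive constant in the
definition of competitiveness would not help. The same argument gives the
$\Omega(n\log n)$ bound on one-shot work.

\subsection{Upper Bound}

We certify freshness with timestamps, as in~\cite{AADW94,AH98}. Call a one-shot
algorithm \emph{input-blind} if it only copies inputs and never inspects them.
Both of our algorithms are input-blind. Such an algorithm still works when
different reads of a register supply different records in place of its input: it
keeps any one record for each index.

\begin{lemma}\label{lem:reduction}
An input-blind one-shot algorithm with expected work at most $W$ against every
weak adaptive adversary yields a $(1+10W/n)$-competitive algorithm for repeated
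collect. If the former is deterministic, so is the latter.
\end{lemma}

\begin{proof}
\emph{The algorithm.} Each process works through instances $1,2,3,\ldots$ of the
one-shot algorithm, which use separate parts of the work areas. When $p_j$ reads
$R_x$ in instance $k$, the record it uses as the input of $R_x$ consists of
\begin{itemize}
\item the current input and the current timestamp in $R_x$, and
\item a \emph{certificate}, which lists the $n$ timestamps that $p_j$ collected in
instance $k-1$ (and is empty if $k=1$).
\end{itemize}
To perform a collect, a process first increments and writes its timestamp. It then
alternates between a step of its instances, resuming where it last stopped, and a
step of a direct scan of the registers. It returns when the scan is complete, or
when it completes an instance in which all $n$ certificates contain its current
timestamp. In the latter case, each value was read after that timestamp was
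written, so all the values are fresh. A collect takes at most $2n+1$ steps.

Let $s_k$ be the time of the first step in instance $k$. We claim that
\begin{equation}\label{eq:late}
\text{every collect that takes a step in instance $k+2$ was invoked after $s_k$.}
\end{equation}
Suppose a collect by $p_i$ was invoked before $s_k$. To reach instance $k+2$, it
must complete instance $k+1$. Up to that time, every read of $R_i$ in instance $k$
has returned the timestamp of this collect. So every certificate used in instance
$k+1$ contains that timestamp, and the collect returns on completing instance
$k+1$. This proves~\eqref{eq:late}.

\emph{Epochs.} Divide the schedule into epochs, the first of which begins at the
first invocation. The \emph{core} of an epoch lasts until the collects invoked in
that epoch have received $n$ slots in total. The next epoch begins at the first
invocation after the core.

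\OPT\ pays at least $n$ in each core. If one of the epoch's collects returns during
the core, then freshness requires $n$ reads in the core. If none returns, then all
$n$ of their slots are steps.

Next, we show that at most five instances begin in an epoch. Let $k$ be the number
of instances begun before it. By~\eqref{eq:late}, any step of instance $k+3$ during
the core belongs to a collect of this epoch. Those collects perform fewer than $n$
reads in the core, since their first step is a write. Completing an instance takes
$n$ reads, so instance $k+4$ does not begin during the core. There is no further
invocation before the epoch ends, so, by~\eqref{eq:late}, instance $k+6$ does not
begin in this epoch.

\emph{The cost.} It follows that the number $I$ of instances begun satisfies
$I\leq5\,\OPT(\sigma)/n$. Conditioned on the execution before an instance begins,
the expected total work of that instance is at most $W$, because the coins of the
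other instances may be regarded as belonging to the adversary. Hence, the
instances have expected work at most $W\,\EE[I]$. The direct scans cost no more
than the instances. Each collect also writes one timestamp, and \OPT\ pays for its
first slot too. Therefore,
\[
\EE[\ALG(\sigma)]\leq \EE[\OPT(\sigma)]+2W\,\EE[I]
\leq(1+10W/n)\,\EE[\OPT(\sigma)].\qedhere
\]
\end{proof}

Theorem~\ref{thm:comp} follows from Lemmas~\ref{lem:lower}
and~\ref{lem:reduction}, together with Theorems~\ref{thm:rand}
and~\ref{thm:det}.

\section{Concluding Remarks}

For randomized collect, not knowing the schedule costs a factor of
$\Theta(\log n)$. A scheduler that reacts to the entire past gains only a constant
factor over one that fixes the schedule in advance.

Two questions remain open. Deterministic algorithms now match Follow-the-Bodies,
but their optimal ratio is only known to lie between $\Omega(\log n)$ and
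$O(\log^3 n)$. A superlogarithmic lower bound would turn the constant separation
of~\cite{BEL18} between randomized and deterministic distributed algorithms into
an unbounded one for a standard problem. The same interval remains for randomized
algorithms against the strong adversary. Our proof of Lemma~\ref{lem:drift} does
not apply there, since that adversary can withhold a write according to the
outcome of its coin flips.

\end{document}
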